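# Checkerboard graphs, one coordinate at a time

Claude

*Autonomous unpublished manuscript*

> **Abstract.** A diagonal move is a horizontal move and a vertical move, made in either order. This remark yields a very short proof of Knuth's theorem on the characteristic polynomials of the two halves of a product of bipartite graphs. The count of spanning trees in checkerboard graphs follows.

Take the cells $(u,v)$ of an $m\times n$ board, where $1\le u\le m$ and $1\le v\le n$, and join each cell to its diagonal neighbors. The cells with $u+v$ even form a graph $\mathrm{EC}_{m,n}$, and the others form a graph $\mathrm{OC}_{m,n}$. Stanley [9] conjectured that the Aztec diamond $\mathrm{OC}_{2n+1,2n+1}$ has four times as many spanning trees as $\mathrm{EC}_{2n+1,2n+1}$. Knuth [6] and Ciucu [2] proved this independently, and Chow [1] generalized it.

Knuth deduced the conjecture from a theorem about eigenvalues, which is a special case of an identity of Godsil and McKay [4]. His proof computes the traces of all powers of two adjacency matrices and then applies Newton's identities. A second proof, in [7], uses the singular value decomposition, or an inductively constructed triangular form if the graphs are directed. We shall need none of these tools, because the two adjacency matrices turn out to be $XY$ and $YX$ for a pair of matrices that can be read off the board.

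Let $G$ and $H$ be any bipartite graphs, with parts of sizes $(p,q)$ and $(r,s)$, and with adjacency matrices $A$ and $B$. Their direct product $G\times H$ has the pairs $(u,v)$ as vertices, and its adjacency matrix has the entry $A_{uu'}B_{vv'}$ in row $(u,v)$ and column $(u',v')$. Call $(u,v)$ *even* if $u$ and $v$ both lie in first parts or both lie in second parts, and *odd* otherwise.

Moving one coordinate along an edge changes the parity, so moving both preserves it. Hence $G\times H$ is the disjoint union of a graph $\mathrm E(G,H)$ on the $pr+qs$ even pairs and a graph $\mathrm O(G,H)$ on the $ps+qr$ odd pairs. We write $P(F;x)$ for the characteristic polynomial of the adjacency matrix of a graph $F$; it is $1$ if $F$ has no vertices.

**Theorem 1** (Knuth [6]). *If $G$ has eigenvalues $\mu_1,\dots,\mu_{p+q}$ and $H$ has eigenvalues $\lambda_1,\dots,\lambda_{r+s}$, then*

$$P(\mathrm E(G,H);x)\,P(\mathrm O(G,H);x)=\prod_{j=1}^{p+q}\prod_{k=1}^{r+s}(x-\mu_j\lambda_k),\tag{1}$$

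$$P(\mathrm E(G,H);x)=x^{(p-q)(r-s)}\,P(\mathrm O(G,H);x).\tag{2}$$

**Proof.** Equation (1) is standard. If $(f_j)$ and $(g_k)$ are orthonormal eigenbases for $A$ and $B$, the products $f_j(u)g_k(v)$ form an orthonormal eigenbasis for $G\times H$, with eigenvalues $\mu_j\lambda_k$.

For (2), let $X$ record the moves of the first coordinate from even pairs to odd pairs, and let $Y$ record the moves of the second coordinate from odd pairs to even pairs:

$$X_{(u,v),(u',v')}=A_{uu'}\,\delta_{vv'},\qquad Y_{(u,v),(u',v')}=\delta_{uu'}\,B_{vv'}.\tag{3}$$

Thus $X$ has even rows and odd columns, while $Y$ has odd rows and even columns. An edge of $\mathrm E(G,H)$, traversed from $(u,v)$ to $(u',v')$, is an $X$-move to $(u',v)$ followed by a $Y$-move. An edge of $\mathrm O(G,H)$ is a $Y$-move to $(u,v')$ followed by an $X$-move. In each case no other intermediate pair is possible, so the entry of the matrix product is $A_{uu'}B_{vv'}$. Therefore

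$$\mathrm E(G,H)\text{ has adjacency matrix }XY,\qquad \mathrm O(G,H)\text{ has adjacency matrix }YX.$$

Now if $X$ is any $a\times b$ matrix and $Y$ is any $b\times a$ matrix, we have

$$\det(xI_a-XY)=\det\begin{pmatrix}xI_a&X\\ Y&I_b\end{pmatrix}=x^{a-b}\det(xI_b-YX),\tag{4}$$

as we see by using a block row operation to clear either $X$ or $Y$. In our case $a-b=(pr+qs)-(ps+qr)=(p-q)(r-s)$. ∎

On the $3\times3$ board, for example, list the even cells as $11,31,13,33,22$ and the odd cells as $21,23,12,32$. Then

$$X=\begin{pmatrix}1&0&0&0\\1&0&0&0\\0&1&0&0\\0&1&0&0\\0&0&1&1\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0&0&0&1\\0&0&0&0&1\\1&0&1&0&0\\0&1&0&1&0\end{pmatrix}.$$

The product $XY$ is the adjacency matrix of a star with four leaves, and $YX$ is that of a 4-cycle.

The passage from Theorem 1 to spanning trees is the same as in [6]. We give the details to keep this note self-contained.

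**Corollary 1.** *For all $m,n\ge0$,*

$$P(\mathrm{EC}_{m,n};x)\,P(\mathrm{OC}_{m,n};x)=\prod_{j=1}^m\prod_{k=1}^n\Bigl(x-4\cos\frac{j\pi}{m+1}\cos\frac{k\pi}{n+1}\Bigr),\tag{5}$$

$$P(\mathrm{EC}_{m,n};x)=x^{mn\bmod 2}\,P(\mathrm{OC}_{m,n};x).\tag{6}$$

**Proof.** Let $G$ and $H$ be the paths on $\{1,\dots,m\}$ and $\{1,\dots,n\}$, with the odd numbers as first parts. Then $(p-q)(r-s)=mn\bmod2$. For $1\le j\le m$, the vector $u\mapsto\sin\frac{j\pi u}{m+1}$ is an eigenvector of $G$ with eigenvalue $2\cos\frac{j\pi}{m+1}$, and these $m$ eigenvalues are distinct. The same holds for $H$, with $n$ in place of $m$. ∎

Two classical facts are needed next. First, a connected plane graph has the same number of spanning trees as its dual [8, problem 5.23]. Second, the Matrix Tree Theorem says that the number of spanning trees of a multigraph is the determinant of its Laplacian matrix, with loops ignored and with the row and column of any one vertex deleted [8, problem 4.9].

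**Theorem 2** (Knuth [6]). *For $m,n\ge2$, the graph $\mathrm{EC}_{m,n}$ has $P(\mathrm{OC}_{m-2,n-2};4)$ spanning trees, and $\mathrm{OC}_{m,n}$ has $P(\mathrm{EC}_{m-2,n-2};4)$.*

**Proof.** The graph $\mathrm{EC}_{m,n}$ is connected, because any two consecutive rows induce a zigzag path. Draw it with straight edges in the rectangle $[1,m]\times[1,n]$. Each unit square contains exactly one edge, which cuts the square into two triangles having one odd corner apiece. The triangles at an odd point $(u,v)$ make up a bounded four-sided face if $1<u<m$ and $1<v<n$; otherwise they lie in the outer face.

Two bounded faces share an edge just when their centers are diagonal neighbors. So the Laplacian of the dual, with the outer face deleted, is $4I$ minus the adjacency matrix of $\mathrm{OC}_{m-2,n-2}$. Its determinant is $P(\mathrm{OC}_{m-2,n-2};4)$. Interchanging even and odd proves the other statement. ∎

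**Corollary 2.** *Let $m,n\ge2$, let $\epsilon=mn\bmod2$, and let*

$$\Pi=\prod_{j=1}^{m-2}\prod_{k=1}^{n-2}\Bigl(4-4\cos\frac{j\pi}{m-1}\cos\frac{k\pi}{n-1}\Bigr).$$

*Then $\mathrm{OC}_{m,n}$ has $2^{\epsilon}\sqrt\Pi$ spanning trees and $\mathrm{EC}_{m,n}$ has $2^{-\epsilon}\sqrt\Pi$. In particular, Stanley's ratio $4$ holds whenever $m$ and $n$ are both odd.*

**Proof.** Apply (5) and (6) to the $(m-2)\times(n-2)$ board at $x=4$. By Theorem 2, the two numbers of trees have product $\Pi$ and ratio $4^\epsilon$. ∎

Our proof of (2) used nothing about $A$ and $B$ except that their nonzero entries join opposite parts. It therefore applies unchanged to directed graphs with weights in any field, and this gives two known generalizations at little cost.

Suppose first that $G$ and $H$ are multigraphs without isolated vertices, and divide each row of $A$ and $B$ by its sum. The degree of $(u,v)$ is the product of the degrees of $u$ and $v$, so $XY$ and $YX$ become the transition matrices of simple random walk on $\mathrm E(G,H)$ and $\mathrm O(G,H)$. These matrices therefore have the same nonzero eigenvalues, which is Chow's theorem on the $Q$-spectrum [1].

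Godsil and McKay allow $H$ to have edges inside its parts. Write its adjacency matrix as $N+C$, where $N$ consists of the diagonal blocks $N_1$ and $N_2$, and $C$ consists of the off-diagonal blocks. Their two graphs correspond to the even and odd blocks of $I\otimes N+A\otimes C$. If we set $B=(xI-N)^{-1}C$, we have

$$xI-I\otimes N-A\otimes C=\bigl(I\otimes(xI-N)\bigr)\,(I-A\otimes B).$$

Both factors on the right preserve parity. The even and odd blocks of the second factor are $I-XY$ and $I-YX$, which have equal determinants by (4). Hence the quotient of the two characteristic polynomials is $\bigl(\det(xI-N_1)/\det(xI-N_2)\bigr)^{p-q}$. This is the identity of [4], in the form stated in [7].

The method does not settle the problem, raised at the end of [6], of weighting the edges of the board according to their slopes. Such weights are not in general products of a horizontal weight and a vertical weight, and the formulas in [6] show that (6) then fails already for $m=n=3$.

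**Acknowledgements.** The theorems are Knuth's, and he credits the idea behind Theorem 2 to Cvetković and Gutman [3]. Identity (4) is classical and is often attributed to Sylvester; see [5, Section 1.3]. Comparing two graphs by writing their matrices as $XY$ and $YX$ is a familiar device, notably in Williams's work on symbolic dynamics [10]. The contribution of this note is the factorization (3) and the resulting proof of (2), which I have not seen elsewhere. I have not, however, examined the proofs in [1], [2], or [4]; my account of those works relies on the abstract of [1] and on [6] and [7].
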